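\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[3]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capa}{cap}
\newenvironment{myproof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Persistence and extinction in the spatial logistic model with strong competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spatial logistic (Bolker--Pacala) model in $\R^d$ is studied with no smallness condition on the competition. It is shown that: (a) if the dispersal kernel has at least a Cauchy tail, then competition of any strength and range permits survival and a nontrivial stationary state, provided the intrinsic mortality is small; (b) on the line the Cauchy exponent is the exact threshold. If the dispersal has a finite moment of order greater than one, strong power-law competition drives an infinite population to extinction even when the intrinsic mortality is zero.
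\end{abstract}

\section{The Setup}

\subsection{Introduction}

A basic question about a model of population dynamics is whether the population it describes can last. We study this question for the model of Bolker and Pacala \cite{BP} and Dieckmann and Law \cite{DL}, in the form used by Finkelshtein, Kondratiev, Kozitsky and Kutoviy \cite{FKKK}. A population is a locally finite configuration $\gamma\subset\R^d$, and a state is a probability measure on the space $\Gamma$ of such configurations. The generator is
\begin{align}\label{L}
(LF)(\gamma)={}&\sum_{x\in\gamma}\bigl[m+E^-(x,\gamma\setminus x)\bigr]\bigl[F(\gamma\setminus x)-F(\gamma)\bigr]\\
&+\int_{\R^d}E^+(x,\gamma)\bigl[F(\gamma\cup x)-F(\gamma)\bigr]dx,\nonumber
\end{align}
where $E^\pm(x,\gamma)=\sum_{y\in\gamma}a^\pm(x-y)$. Thus an individual at $y$ places offspring with intensity $a^+(\cdot-y)$, kills another individual at $x$ at rate $a^-(x-y)$, and dies by itself at rate $m\ge0$. We write $\langle a^\pm\rangle=\int a^\pm(x)dx$.

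\subsection{The problem of persistence}

In \cite{FKKK}, the correlation functions of this model were constructed on a bounded time interval, and the kinetic equation
\[
\frac{d}{dt}\varrho_t=-m\varrho_t-\varrho_t\,(a^-*\varrho_t)+a^+*\varrho_t
\]
was derived in the limit of weak competition. For $m<\langle a^+\rangle$, this equation has the positive equilibrium $(\langle a^+\rangle-m)/\langle a^-\rangle$. It therefore suggests that competition sets the size of a population but does not destroy it. A nontrivial limiting distribution has indeed been expected for arbitrary continuous competition kernels, see \cite[Section~2]{BMW}. The expectation is most natural for $m=0$, since then each death leaves a killer behind.

The difficulty is that the process is not monotone: an additional individual may reduce the later population. Estimates of correlation functions bound the population only from above. The lower bounds known to us need weak or on-site competition, or a special relation between the kernels, see subsection~\ref{Concl}.

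\subsection{The aims of the paper}

Our aims for the model \eqref{L} are:
\begin{itemize}
\item to prove that, if $a^+$ has at least a Cauchy tail and $m$ is small, then finite populations survive with positive probability, however strong the competition is (Theorem \ref{T1});
\item to prove that infinite populations then keep a positive density, and that a nontrivial stationary state exists (Theorem \ref{T2});
\item to prove that for $d=1$ and any lighter power tail the competition alone can cause extinction (Theorem \ref{T3} and Corollary \ref{Cor}).
\end{itemize}
For the first two aims, we regard the population as a system of traps for an auxiliary random walk. The capacity of the traps and the mean trapping time turn out to be Lyapunov functions. For the third aim, we split the population into families which evolve independently until they first compete.

\section{The Mathematical Framework and the Model}

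Throughout, $a^\pm$ are even, nonnegative, bounded and integrable, and
\begin{equation}\label{A}
a^-(x)\le A(|x|),\qquad \int_{\R^d}A(|x|)\,dx<\infty,
\end{equation}
for some bounded non-increasing $A$. In some statements we also assume that
\begin{equation}\label{loc}
a^-\ge c_0>0\quad\text{in a neighborhood of the origin}.
\end{equation}
We write $B(x,R)$ for closed balls and put $\Lambda=[0,1)^d$. Configurations carry the vague topology, and for reasons of compactness we allow multiple points. A state is \emph{sub-Poissonian} if its correlation functions obey $k^{(n)}\le C^n$ for some $C$.

For finite $\gamma_0$, \eqref{L} defines a non-explosive jump process. To treat infinite populations, let $\mathcal P$ be the set of translation invariant states $\mu$ with $M_2(\mu):=\int|\gamma\cap\Lambda|^2d\mu<\infty$. The \emph{density} of a state is the mean of $|\gamma\cap\Lambda|$. We often use \emph{mass transport}: for a translation invariant random transport, the mean mass leaving $\Lambda$ equals the mean mass entering $\Lambda$.

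Let $\gamma_0$ have law $\mu\in\mathcal P$. Let each of its points start a pure birth process with kernel $a^+$, whose members we call potential individuals. The mean measure at time $t$ of such a process started at $0$ is the finite measure $w_t=\sum_{k\ge0}t^k(a^+)^{*k}/k!$. Give each potential individual $x$ a Poisson clock of rate $m$, and each ordered pair $(y,x)$ a clock of rate $a^-(x-y)$.

A \emph{solution} $(\gamma_t)$ is an adapted process of living individuals, translation invariant in law jointly with these data, which obeys two rules. An individual becomes alive at its birth time if and only if its parent is then alive. A living $x$ dies when its own clock rings, or when a clock $(y,x)$ with living $y$ rings.

To approximate it, take an independent, uniformly shifted grid of cubes of side $n$. Switch off the clocks of all pairs whose initial ancestors lie in different cubes. The resulting process $\gamma^n_t$ is a union of finite populations which, given $\gamma_0$ and the grid, evolve independently according to \eqref{L}.

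\begin{proposition}\label{P1}
For $\mu\in\mathcal P$ there is a unique solution. Its laws $\mu P_t$ lie in $\mathcal P$ and define an affine semigroup. The density of $\gamma_t\triangle\gamma_t^n$ is at most $M_2(\mu)\,o(1)$ as $n\to\infty$, uniformly in $\mu$ and in bounded $t$. If $a^-$ is continuous, then $\mu\mapsto\mu P_t$ is weakly continuous on sets where $M_2$ is bounded.
\end{proposition}

\begin{proof}
The total rate per unit volume of the clocks switched off at time $t$ is at most
\[
e_n(t)=\E\sum_{x\in\gamma_0\cap\Lambda}\ \sum_{y\in\gamma_0\setminus x}\bigl(1\wedge d|x-y|/n\bigr)(w_t*w_t*a^-)(x-y).
\]
Group the points $y$ by unit cubes. By \eqref{A}, the Cauchy--Schwarz inequality and dominated convergence, $e_n(t)\le M_2(\mu)\,o(1)$.

Compare $\gamma^n$ with $\gamma^{n'}$. Call an individual common if it is alive in both, and discrepant if it is alive in exactly one. Let $\delta(t)$ be the density of discrepant individuals. A pair clock acting in both systems creates a discrepancy only if a discrepant individual kills a common one. It removes a discrepancy if a common individual kills a discrepant one. Since $a^-$ is even, these two rates cancel by mass transport. Hence
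\[
\delta'\le\langle a^+\rangle\delta+e_n+e_{n'},\qquad \delta(0)=0 .
\]
The same bound compares $\gamma^n$ with any solution, which gives uniqueness and the stated approximation.

Along a subsequence, the status of each potential individual stabilizes at all rational times. Each one is exposed to finitely many rings in bounded time, so the limit is a solution. Its law lies in $\mathcal P$ by comparison with the pure birth process. The semigroup property follows from uniqueness, and affinity is inherited from $\gamma^n$.

Finally, let $F(\gamma)=\exp(-\sum_{x\in\gamma}f(x))$, with $f\ge0$ continuous and compactly supported. Given $\gamma_0$ and the grid, the mean of $F(\gamma^n_t)$ is a product over the cubes. For continuous $a^-$, each factor is continuous in the initial points of its cube. It differs from $1$ by at most the sum of $w_t*f$ over these points, so distant cubes are uniformly negligible. A translation invariant state puts no points on the faces of the cubes. Thus $\E F(\gamma_t^n)$ is weakly continuous in $\mu$, and so is its uniform limit $\E F(\gamma_t)$.
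\end{proof}

From now on $\varrho_t$ denotes the density of $\mu P_t$. A state $\mu\in\mathcal P$ is \emph{stationary} if $\mu P_t=\mu$ for all $t$, and \emph{nontrivial} if $\mu(\{\emptyset\})=0$.

\begin{proposition}\label{P2}
Assume \eqref{loc} and $\langle a^+\rangle>0$, and let $\mu\in\mathcal P$ be sub-Poissonian. Then there is $K$ such that
\begin{equation}\label{expmom}
\E\exp\bigl(\tfrac12|\gamma_t\cap B(0,R)|\bigr)\le\exp(KR^d),\qquad R\ge1,\ t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Tile $\R^d$ by cubes $\Lambda_i$, $i\in\mathbb Z^d$, so small that $a^-\ge c_0$ on $\Lambda_0-\Lambda_0$. Put $n_i=|\gamma\cap\Lambda_i|$, $k_i=\int_{\Lambda_i-\Lambda_0}a^+$ and $\bar k=\sum_ik_i<\infty$. Let $g_i=1/2$ if $\Lambda_i$ meets $B(0,R)$, and $g_i=0$ otherwise. The sequence $f=\sum_{l\ge0}(2\bar k)^{-l}k^{*l}*g$ obeys $g\le f\le1$, $k*f\le2\bar kf$ and $\sum f_i=2\sum g_i$. For $X=\sum f_in_i$ we get
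\[
e^{-X}Le^X\le\sum_if_i\bigl(4\bar kn_i-\tfrac12c_0n_i(n_i-1)\bigr)\le M-X,\qquad M=\mathrm{const}\cdot R^d .
\]
Hence $Le^X\le e^M-e^X$. Localization and Fatou's lemma give $\E e^{X_t}\le\max\{\E e^{X_0},e^M\}$. Since $\mu$ is sub-Poissonian, $\log\E e^{X_0}\le\mathrm{const}\cdot\sum f_i$.
\end{proof}

\section{Persistence}

\subsection{The statements}

In this section we assume that, for some $c_+>0$,
\begin{equation}\label{tail}
a^+(x)\ge c_+|x|^{-d-1}\qquad\text{for all sufficiently large }|x| .
\end{equation}

\begin{theorem}\label{T1}
Let $d\ge1$ and let \eqref{A} and \eqref{tail} hold. There is $m_*>0$ such that, for all $m\in[0,m_*]$, the process started from any nonempty finite configuration survives forever with positive probability.
\end{theorem}

\begin{theorem}\label{T2}
Assume in addition \eqref{loc}, and let $m\in[0,m_*]$.
\begin{itemize}
\item[(a)] For each nontrivial sub-Poissonian $\mu\in\mathcal P$,
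\[
\limsup_{T\to\infty}\frac1T\int_0^T\frac{dt}{\varrho_t}<\infty .
\]
\item[(b)] If $a^-$ is continuous, there is a nontrivial stationary state in $\mathcal P$. It has no multiple points and obeys \eqref{expmom}.
\end{itemize}
\end{theorem}

The number $m_*$ depends on the kernels, but no relation between the kernels is required. The competition may be arbitrarily strong, and its tail may be much heavier than that of $a^+$. Note also that any dispersal kernel satisfies \eqref{tail} once an arbitrarily small multiple of the Cauchy density is added to it.

\subsection{The proof of the statements}

We use three parameters, chosen in this order: a large $\lambda$ depending only on $d$, a small $\eta\in(0,1)$, and a large $r\ge1$. Then we set $m_*=\eta/r$. The letters $c,C$ denote positive constants which may depend on $d$, $\lambda$, $A$ and $c_+$, but not on $\eta$, $r$, or the parameter $\varkappa$ below.

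Let $R_j=2^jr$, $j\ge0$, and let $U_j$ be the operator of averaging over balls of radius $R_j$. We identify convolution operators with their kernels. The kernel $Q=\sum_{j\ge0}2^{-j}U_j$ has integral $2$ and satisfies
\begin{equation}\label{Q}
Q(z)\asymp r(r+|z|)^{-d-1},\qquad Q*Q\le CQ,
\end{equation}
with constants depending only on $d$. The second bound follows from $U_i*U_j\le2^dU_{j+1}$ for $i\le j$.

Put $b_j=A(R_j)R_j^d$. By \eqref{A}, $\sum_jb_j\le\eta$ for large $r$. Define
\[
\sigma_i=2^{-i/4}+\eta^{-1}\sum_{j\ge0}b_j2^{-|i-j|/4},\qquad
\pi_i=\frac{2^{-i}}{\sigma_i},\qquad H=\sum_{i\ge0}\pi_i(1-U_i).
\]
Then
\begin{equation}\label{pi}
\sum_i\sigma_i\le C,\qquad\pi_0\ge\tfrac12,\qquad\pi_i\le2^{-3i/4},\qquad b_j\pi_i\le\eta\,2^{-i+|i-j|/4}.
\end{equation}
The operator $-H$ generates a random walk close to the Cauchy walk. The factors $\sigma_i$ make it transient even for $d=1$.

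For a configuration $\gamma$, let $D(z)$ be the distance from $z$ to $\gamma$. For $\varkappa>0$ set
\[
V_\gamma(z)=\lambda\bigl(1-D(z)^2/r^2\bigr)_+,\qquad u_\gamma=(H+V_\gamma+\varkappa)^{-1}1 .
\]
Thus $u_\gamma(z)\le1/\varkappa$ is the mean lifetime of the walk started at $z$ and killed at rate $V_\gamma+\varkappa$. Only the nearest individual enters $V_\gamma(z)$, so a death caused by a close neighbor changes $V_\gamma$ very little. By the Feynman--Kac formula, $\varkappa u_\gamma$ decreases as $\varkappa\downarrow0$ to a function $h_\gamma$ with $0\le h_\gamma\le1$ and $(H+V_\gamma)h_\gamma=0$. We omit the index $\gamma$ where this causes no confusion.

Let $W_\gamma(x,\cdot)=V_{\gamma\cup x}-V_\gamma$. This function takes values in $[0,\lambda]$ and vanishes outside $B(x,r)$. The rates of gain and loss of $V_\gamma(z)$ are
\[
g(z)=\int E^+(x,\gamma)W_\gamma(x,z)\,dx,\qquad
l(z)=\sum_{x\in\gamma}\bigl[m+E^-(x,\gamma\setminus x)\bigr]W_{\gamma\setminus x}(x,z).
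\]
Put also $q(z)=\sum_{y\in\gamma}Q(z-y)$, and note that $V\le Cr^dq$. The theorems rest on the following three lemmas, valid for every $\gamma$.

\begin{lemma}\label{L1}
For all $x\in\R^d$,
\[
c\int W_\gamma(x,z)u_\gamma^2(z)\,dz\le\int(u_\gamma-u_{\gamma\cup x})\,dz\le C\int W_\gamma(x,z)u_{\gamma\cup x}^2(z)\,dz .
\]
\end{lemma}

\begin{lemma}\label{L2}
If $r$ is large enough and $m\le\eta/r$, then
\begin{align}
g(z)&\ge c\,r^{d-1}q(z)\one_{\{D(z)\ge r/2\}},\label{gain}\\
l(z)&\le\eta g(z)+C\eta r^{d-1}q(z)+V(z)\sum_{j\ge0}A(R_j)\,|\gamma\cap B(z,R_{j+2})| .\label{loss}
\end{align}
\end{lemma}

\begin{lemma}\label{L3}
If $\lambda$ is large enough, then for all $y\in\R^d$ and all $\mathcal J\subset\mathbb N_0$,
\begin{gather}
(Qu^2)(y)\le2\,Q\bigl(u^2\one_{\{D\ge r/2\}}\bigr)(y)+1,\label{core}\\
\sum_{j\in\mathcal J}A(R_j)\int_{B(y,R_{j+2})}Vu^2\,dz\le C\eta\,(Qu^2)(y)+C\sum_{j\in\mathcal J}2^jb_j .\label{cacc}
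\end{gather}
\end{lemma}

\begin{myproof}{Theorem \ref{T1}}
For finite $\gamma$ define $\capa(\gamma)=\int V_\gamma h_\gamma\,dz$. Subtract the equations for $u_\gamma$ and $u_{\gamma\cup x}$ and integrate:
\[
\varkappa\int(u_\gamma-u_{\gamma\cup x})=\int V_{\gamma\cup x}u_{\gamma\cup x}-\int V_\gamma u_\gamma .
\]
Multiplying the bounds of Lemma \ref{L1} by $\varkappa^2$ and letting $\varkappa\downarrow0$, we get
\begin{equation}\label{cap}
c\int W_\gamma(x,\cdot)h_\gamma^2\le\capa(\gamma\cup x)-\capa(\gamma)\le C\int W_\gamma(x,\cdot)h^2_{\gamma\cup x}\le Cr^d .
\end{equation}
Since $h_\emptyset=1$, each nonempty configuration has positive capacity.

The same limit shows that \eqref{core} and \eqref{cacc} hold for $h$ without their last terms. For \eqref{cacc} one takes finite $\mathcal J$ first and then lets $\mathcal J\uparrow\mathbb N_0$. Sum these bounds over $y\in\gamma$ and apply Lemma \ref{L2}. This gives
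\[
\int gh^2\ge c\,r^{d-1}\int qh^2,\qquad
\int lh^2\le\eta\int gh^2+C\eta r^{d-1}\int qh^2\le C\eta\int gh^2 .
\]
Let $F=\exp(-r^{-d}\capa)$. By \eqref{cap}, the jumps of $\log F$ are bounded by $C$, and so
\[
LF\le r^{-d}F\Bigl(C\int lh^2-c\int gh^2\Bigr)\le0
\]
for small $\eta$. Thus $F(\gamma_t)$ is a bounded supermartingale. As $F(\emptyset)=1$, the probability of extinction is at most $F(\gamma_0)<1$.
\end{myproof}

\begin{myproof}{Theorem \ref{T2}}
Inside expectations, the functions $u,V,g,l,q$ refer to $\gamma_t$ and are evaluated at the origin unless an argument is shown or integrated over. By $K,K_1,\dots$ we denote positive constants independent of $t$ and $\varkappa$. By Proposition \ref{P2}, $\varrho_t\le K$. Put
\[
\Phi(t)=\E u,\qquad I=\E[qu^2]=\E\sum_{y\in\gamma_t\cap\Lambda}(Qu^2)(y).
\]
We have
\[
0\le(u_\gamma-u_{\gamma\cup x})(0)\le\lambda\varkappa^{-1}\bigl((H+\varkappa)^{-1}\one_{B(x,r)}\bigr)(0),
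\]
and the right-hand side is integrable in $x$. Hence Dynkin's formula for the local functions $u_{\gamma\cap B(0,n)}(0)$ passes to the limit $n\to\infty$. By mass transport and Lemma \ref{L1}, for almost all $t$,
\begin{equation}\label{Phi1}
\Phi'(t)\le C\,\E[lu^2]-c\,\E[gu^2].
\end{equation}
From \eqref{gain} and \eqref{core} we get
\begin{equation}\label{Phi2}
\E[gu^2]\ge c\,r^{d-1}(I-\varrho_t).
\end{equation}

The last term of \eqref{loss} contributes to $\E[lu^2]$ the amount
\begin{equation}\label{far}
\E\sum_{y\in\gamma_t\cap\Lambda}\sum_{j\ge0}A(R_j)\int_{B(y,R_{j+2})}Vu^2\,dz .
\end{equation}
Call $y\in\gamma_t$ \emph{$j$-crowded} if $|\gamma_t\cap B(y,R_{j+3})|>K_1R_j^d$. Let $X=|\gamma_t\cap B(0,R_{j+4})|$. The mean number of $j$-crowded points in $B(0,R_j)$ is at most
\[
\E[X;\,X>K_1R_j^d]\le4e^{-K_1R_j^d/4}\,\E e^{X/2}\le4
\]
for large $K_1$, by \eqref{expmom}. So their density is at most $CR_j^{-d}\le C2^{-j}$.

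Given $j_0$, let $\mathcal J(y)$ consist of all $j\le j_0$ and all $j$ for which $y$ is $j$-crowded. By \eqref{cacc}, the terms of \eqref{far} with $j\in\mathcal J(y)$ sum to at most $C\eta I+C2^{j_0}\varrho_t+C$. A ball of radius $R_{j+2}$ contains at most $K_1R_j^d$ points that are not $j$-crowded. By mass transport, the remaining terms therefore sum to at most
\[
K_1\sum_{j>j_0}b_j\,\E[Vu^2]\le CK_1r^d\sum_{j>j_0}b_j\,I\le\eta I,
\]
once $j_0$ is fixed large enough. Thus
\[
\E[lu^2]\le\eta\,\E[gu^2]+C\eta r^{d-1}I+K .
\]
Together with \eqref{Phi1} and \eqref{Phi2}, this gives $\Phi'\le-cI+K_2$ for small $\eta$. The required smallness of $\eta$ does not depend on $\mu$.

By translation invariance $\E[Hu]=0$. The equation for $u$ then yields
\[
1-\varkappa\Phi(t)=\E[Vu]\le Cr^d\,\E[qu]\le Cr^d(2\varrho_tI)^{1/2}.
\]
We arrive at
\begin{equation}\label{Phi3}
\Phi'(t)\le-\frac{(1-\varkappa\Phi(t))^2}{K_3\,\varrho_t}+K_2 .
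\end{equation}

Next, $\varkappa\Phi(0)\to0$ as $\varkappa\downarrow0$. Indeed, at time zero $\E[Vh]=-\E[Hh]=0$. Since $\gamma_0\ne\emptyset$, almost surely there is a point $z$ with $h(z)=0$. The equation for $h$ gives $U_ih(z)=0$ for all $i$, so $h=0$ almost everywhere and $\E h=0$.

Now take $\varkappa=1/(4K_2T)$. For large $T$ we have $\Phi(0)\le K_2T$. Hence $\Phi\le2K_2T$ and $\varkappa\Phi\le1/2$ on $[0,T]$. Integrating \eqref{Phi3} we obtain $\int_0^Tdt/\varrho_t\le8K_2K_3T$, which proves (a).

To prove (b), start from a Poisson state $\mu$. By Proposition \ref{P2}, the averages $T^{-1}\int_0^T\mu P_t\,dt$ are tight and have bounded $M_2$. Any limit point as $T\to\infty$ obeys \eqref{expmom} and is stationary by Proposition \ref{P1}. Its density is positive by (a), Jensen's inequality and uniform integrability. Since $P_t$ is affine and fixes $\delta_\emptyset$, conditioning on $\gamma\ne\emptyset$ gives a nontrivial stationary state.

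Pairs of coinciding individuals are never created, and each such pair is destroyed at rate at least $2a^-(0)>0$. Their stationary density is therefore zero.
\end{myproof}

\subsection{The proof of Lemmas \ref{L1} -- \ref{L3}}

\begin{myproof}{Lemma \ref{L1}}
The Fourier symbol $\psi$ of $H$ satisfies $\psi(\xi)\ge c\pi_i$ for $|\xi|\ge1/R_i$. By \eqref{pi}, $\psi\ge c$ for $|\xi|\ge1/r$, and
\[
\int_{|\xi|<1/r}\frac{d\xi}{\psi(\xi)}\le C\sum_i\frac{R_i^{-d}}{\pi_i}\le Cr^{-d}\sum_i\sigma_i\le Cr^{-d}.
\]
If $f$ is supported in a ball of radius $r$, then $|\hat f|^2\le Cr^d\|f\|_2^2$. Consequently $\langle f,(H+\varkappa)^{-1}f\rangle\le C\|f\|_2^2$.

Write $W=W_\gamma(x,\cdot)$, $u'=u_{\gamma\cup x}$ and $G=(H+V_\gamma+\varkappa)^{-1}$. As $G\le(H+\varkappa)^{-1}$ on $L^2$, the operator $\mathcal K=W^{1/2}GW^{1/2}$ obeys $0\le\mathcal K\le C$. The resolvent identity reads $u-u'=GWu'$. For $f=W^{1/2}u$ and $f'=W^{1/2}u'$ it gives
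\[
f=(1+\mathcal K)f',\qquad\int(u-u')=\int(G1)Wu'=\langle f,f'\rangle .
\]
Hence $c\|f\|_2^2\le\langle f,f'\rangle\le C\|f'\|_2^2$, as claimed.
\end{myproof}

\begin{myproof}{Lemma \ref{L2}}
Write $g(z)=\sum_{y\in\gamma}g_y$, where $g_y=\int a^+(x-y)W_\gamma(x,z)dx$. Suppose $D(z)\ge r/2$. For $x\in B(z,r/4)$ we have $W_\gamma(x,z)\ge3\lambda/16$ and $r/4\le|x-y|\le r+|y-z|$. By \eqref{tail}, $g_y\ge cr^d(r+|y-z|)^{-d-1}$. Now \eqref{gain} follows from \eqref{Q}.

In proving \eqref{loss} we may assume that $D=D(z)<r$. Only the point $x\in\gamma$ nearest to $z$ contributes to $l(z)$. Its intrinsic mortality contributes at most $mV(z)\le C\eta r^{d-1}q(z)$. If $R_{j+1}<|y-z|\le R_{j+2}$, then $|x-y|\ge R_j$, and the competitor $y$ contributes at most $A(R_j)V(z)$. This accounts for the last term of \eqref{loss}.

It remains to consider $y\in\gamma\setminus x$ with $|y-z|\le2r$, for which $Q(z-y)\ge cr^{-d}$. Put $v=|x-y|\le3r$. After the death of $x$, the distance from $z$ to the population is at most $D+v$. So the contribution $l_y$ of $y$ satisfies
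\[
l_y\le\lambda\,vA(v)\,(2D+v)/r^2 .
\]
It suffices to show that $l_y\le C\eta/r$ or $l_y\le\eta g_y$.

By \eqref{A}, $vA(v)$ is bounded and tends to zero at infinity. Choose $v_0$ such that $vA(v)\le\eta$ for $v\ge v_0$ and \eqref{tail} holds outside $B(0,v_0)$. Let $r>48v_0/\eta$. If $v\ge v_0$ or $D\le\eta r$, then $l_y\le C\eta/r$.

In the remaining case, $v<v_0$ and $D>\eta r$. Take any vector $\xi$ that makes an angle at most $\pi/3$ with $z-y$ and has $12v_0\le|\xi|\le D/4$. Since $D\le|y-z|\le D+v_0$,
\[
|y+\xi-z|^2\le D^2+3v_0D-|\xi|D+|\xi|^2\le D^2-|\xi|D/2 .
\]
Thus $W_\gamma(y+\xi,z)\ge\lambda\eta|\xi|/(2r)$. Integration over these $\xi$ by means of \eqref{tail} gives
\[
g_y\ge\frac{c\eta}{r}\log\frac{\eta r}{48v_0}.
\]
As $l_y\le C/r$, we have $l_y\le\eta g_y$ for large $r$.
\end{myproof}

\begin{myproof}{Lemma \ref{L3}}
The equation for $u$, the Cauchy--Schwarz inequality and \eqref{pi} give
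\[
Vu\le1+\sum_i\pi_iU_iu\le1+\Bigl(\sum_i2^{-i/2}\Bigr)^{1/2}(Qu^2)^{1/2}.
\]
Where $D<r/2$ we have $V\ge3\lambda/4$. Therefore
\[
u^2\le u^2\one_{\{D\ge r/2\}}+C_0\lambda^{-2}(1+Qu^2)
\]
with an absolute constant $C_0$. Apply $Q$ and use \eqref{Q}. For large $\lambda=\lambda(d)$ we get $Qu^2\le Q(u^2\one_{\{D\ge r/2\}})+\frac12(1+Qu^2)$, which is \eqref{core}.

Let $\chi_j:\R^d\to[0,1]$ equal $1$ on $B(y,R_{j+2})$, vanish outside $B(y,R_{j+3})$, and have Lipschitz constant $1/R_{j+2}$. Multiply the equation for $u$ by $\chi_j^2u$, integrate, and use
\[
\bigl(u(z)-u(w)\bigr)\bigl((\chi_j^2u)(z)-(\chi_j^2u)(w)\bigr)\ge-u(z)u(w)\bigl(\chi_j(z)-\chi_j(w)\bigr)^2 .
\]
This yields the Caccioppoli inequality
\begin{gather}
\int V\chi_j^2u^2\le\int\chi_j^2u+\sum_i\pi_iT_{ij},\label{cacc2}\\
T_{ij}=\iint U_i(z-w)\bigl(\chi_j(z)-\chi_j(w)\bigr)^2u(z)u(w)\,dz\,dw .\nonumber
\end{gather}
Define $e_j\ge0$ by $e_j^2=2^{-j}(U_ju^2)(y)$, so that $\sum_je_j^2=(Qu^2)(y)$.

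For $i\le j+2$, the integrand of $T_{ij}$ vanishes unless both points lie in $B(y,R_{j+4})$. The Lipschitz bound gives $T_{ij}\le C4^{i-j}R_j^d2^je_{j+4}^2$. For $i\ge j+3$, one point lies in $B(y,R_{j+3})$ and the other in $B(y,R_{i+1})$. Then $T_{ij}\le CR_j^d2^{(i+j)/2}e_{j+3}e_{i+1}$. By the last bound in \eqref{pi},
\[
A(R_j)\pi_iT_{ij}\le C\eta
\begin{cases}2^{-3|i-j|/4}\,e_{j+4}^2,& i\le j+2,\\ 2^{-|i-j|/4}\,e_{j+3}e_{i+1},& i\ge j+3.\end{cases}
\]
The sum over $i$ and $j$ is at most $C\eta(Qu^2)(y)$. Finally,
\[
A(R_j)\int\chi_j^2u\le Cb_j2^{j/2}e_{j+3}\le C\eta e_{j+3}^2+C2^jb_j .
\]
Multiplying \eqref{cacc2} by $A(R_j)$ and summing over $j\in\mathcal J$ proves \eqref{cacc}.
\end{myproof}

\section{Extinction by Competition}

\subsection{The statements}

\begin{theorem}\label{T3}
Let $d=1$ and $0<\int|x|^\alpha a^+(x)dx<\infty$ for some $\alpha\in(1,2]$. Let
\[
a^-(x)=\beta(1+|x|)^{-s},\qquad1<s<(1+\alpha)/2 .
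\]
If $\beta$ is large enough, the following holds for every $m\ge0$.
\begin{itemize}
\item[(a)] For finite $\gamma_0$, we have $\E|\gamma_t|\le5|\gamma_0|$ for all $t$. If $m>0$, the population dies out almost surely.
\item[(b)] For each $\mu\in\mathcal P$, we have $\varrho_t=O(t^{-1/s})$ as $t\to\infty$. In particular, $\delta_\emptyset$ is the only stationary state in $\mathcal P$.
\end{itemize}
\end{theorem}

Theorems \ref{T2} and \ref{T3} together identify the critical tail on the line.

\begin{corollary}\label{Cor}
Let $d=1$ and $a^+(x)\asymp(1+|x|)^{-1-\alpha_0}$ with $\alpha_0>0$. Consider continuous competition kernels obeying \eqref{A} and \eqref{loc}. If $\alpha_0\le1$, each of them admits a nontrivial stationary state in $\mathcal P$ for all small $m\ge0$. If $\alpha_0>1$, some of them admit no such state for any $m\ge0$.
\end{corollary}

In the second case, the kernels given by Theorem \ref{T3} satisfy $a^+\le\mathrm{const}\cdot a^-$, which is the main assumption of \cite{FKKK}.

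\subsection{The proof of the statements}

After a change of time we may take $\beta=1$. The birth rate $b=\langle a^+\rangle$ is then small, while the law $a^+/b$ of the displacement of a newborn is fixed. Write $a(v)=(1+v)^{-s}$. Choose $\nu\in(2s-1,\alpha)$, and then $\delta\in(0,1/4)$ such that
\begin{equation}\label{exps}
2s-1+4\delta<\nu,\qquad s+3\delta\le(1-2\delta)\nu,\qquad\nu\le(1-2\delta)\alpha .
\end{equation}
Put $\theta=s+2\delta$. In this section $c,C$ depend only on these exponents and on the displacement law.

The \emph{free process} $Z$ is the process with $m=0$ started from one individual. When it consists of one individual, at $x$ say, a birth occurs at rate $b$. The birth starts an \emph{excursion}, which lasts until one individual is left. The \emph{running size} of the excursion at age $t$ is
\[
\max\bigl\{R_t,\ t^{1/\theta},\ N_t^{1/\delta}\bigr\},
\]
where $R_t$ is the largest distance from $x$, and $N_t$ the largest number of individuals, reached so far. Let $S\in[2,\infty]$ be the supremum of the running size over the excursion.

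For $B,\ell\ge1$, consider the hypothesis
\begin{equation}\label{hyp}
\PP(S>M)\le BM^{-\nu}\qquad\text{for all }0<M\le\ell .
\end{equation}
We put $\eps=C_1Bb$, where $C_1$ is a sufficiently large constant, and always assume that $\eps\le1/40$. Let $\zeta$ be the first time at which the running size of an excursion of $Z$ exceeds $\ell$.

\begin{lemma}\label{L4}
Assume \eqref{hyp}, and let $t>0$ and $1\le L\le\ell$. Outside an event of probability at most $\eps tL^{-\nu}$, up to time $t$ no excursion exceeds size $L$ and $Z$ stays within distance $2L$ of its starting point. Moreover,
\begin{equation}\label{occ}
b\,\E(S\wedge2\ell)^{\theta+\delta}\le\eps,\qquad\E\bigl[|Z_t|-1;\ t<\zeta\bigr]\le\eps .
\end{equation}
\end{lemma}

\begin{lemma}\label{L5}
Assume \eqref{hyp}. Let $Y$ be a finite population with any mortality $m\ge0$, independent of $Z$. Given $Z$ and $Y$, let $\sigma$ be the first point of a Poisson process of rate
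\[
\sum_{x\in Z_t}\Bigl(m+2\sum_{y\in Y_t}a(|x-y|)\Bigr).
\]
Then $\E[|Z_\sigma|-1;\ \sigma<\zeta]\le\eps$.
\end{lemma}

Consider now a population which starts with $k$ individuals. Let each of them found a \emph{family}, and let a newborn join the family of its parent. A \emph{duel} is a killing between members of different families. A family is \emph{hit} when one of its members dies by intrinsic mortality or takes part in a duel, on either side. A family that is hit is dissolved, and each of its surviving members founds a new family.

From its founding until its hit, a family and the rest of the population evolve exactly as $Z$ and $Y$ in Lemma \ref{L5}, and the hit occurs at time $\sigma$. We may thus let each family be driven by its own independent copy of the free process.

Let $J_t$ be the number of families founded up to time $t$, and let $\Delta_t$ be the number of duels. Let $X_t=\sum(n_i-1)$, where the sum runs over the families hit up to time $t$, and $n_i$ is the number of members just before the hit. Then $J_t=k+X_t+\Delta_t$. Each duel dissolves two families, so $2\Delta_t\le J_t$. Therefore $J_t\le2k+2X_t$.

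Let $\zeta^*$ be the first time at which an excursion of an existing family exceeds size $\ell$. Under \eqref{hyp}, Lemma \ref{L5} applied at each founding time gives $\E X_{t\wedge\zeta^*}\le\eps\,\E J_{t\wedge\zeta^*}$. The latter mean is finite, since $J_t-k$ is at most the square of the number of individuals that have lived by time $t$. Letting $t\to\infty$, we obtain
\begin{equation}\label{fam}
\E J_{\zeta^*}\le4k,\qquad\E\Delta_{\zeta^*}\le2k,\qquad\PP(J_{\zeta^*}>4k)\le\PP(X_{\zeta^*}>k)\le4\eps .
\end{equation}
These bounds are used to prove \eqref{hyp} by induction on $\ell$.

\begin{lemma}\label{L6}
There is $B$ such that, for all small enough $b$, \eqref{hyp} holds for every $\ell$.
\end{lemma}

\begin{myproof}{Theorem \ref{T3}}
By Lemma \ref{L6} we may let $\ell\to\infty$ in \eqref{occ} and \eqref{fam}. Thus $\E J_\infty\le4k$, $\E\Delta_\infty\le2k$ and $\E|Z_t|\le1+\eps$. Summing over families gives $\E|\gamma_t|\le4k(1+\eps)\le5k$. If $m>0$, each of the finitely many families is eventually hit, so the population dies out. This proves (a).

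Let $F_t$ be the number of families with exactly one member. Each of them starts an excursion at rate $b$. The time integral of the number of individuals in an excursion is at most $S^{\theta+\delta}$. By \eqref{occ},
\[
\E\int_0^T|\gamma_t|\,dt\le2\,\E\int_0^TF_t\,dt .
\]
Suppose that $\gamma_0\subset[0,n]$. Cover $[-n,2n]$ by at most $3n/R+1$ intervals of length $R\ge1$. If an interval contains $j$ one-member families, they form at least $j-1$ pairs, and each pair duels at rate at least $2a(R)$. Since $\E\Delta_\infty\le2k$,
\[
\E\int_0^TF_t\,dt\le T\Bigl(\frac{3n}R+1\Bigr)+\frac{k}{a(R)}+Tk\,w_T(\{|x|>n\}).
\]

Now let $\mu\in\mathcal P$. The density of $\gamma^n_t$ equals $n^{-1}$ times the mean size of the finite population started from $\gamma_0\cap[0,n)$, and here $\E k=n\varrho_0$. Letting $n\to\infty$ with the help of Proposition \ref{P1}, we find
\[
\varrho_t\le5\varrho_0,\qquad\frac1T\int_0^T\varrho_t\,dt\le C\Bigl(\frac1R+\frac{\varrho_0R^s}{T}\Bigr).
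\]
By the semigroup property, $\varrho_{2T}\le C(R^{-1}+\varrho_TR^s/T)$. Take $R=cT^{1/s}$ with $c$ small. For large $T$ this gives
\[
(2T)^{1/s}\varrho_{2T}\le C+\tfrac12T^{1/s}\varrho_T .
\]
So $T^{1/s}\varrho_T$ is bounded along $T=2^j$. Since $\varrho_t\le5\varrho_T$ for $t\ge T$, claim (b) follows.
\end{myproof}

\subsection{The proof of Lemmas \ref{L4} -- \ref{L6}}

\begin{myproof}{Lemma \ref{L4}}
Up to translation, the excursions are independent and identically distributed. The number of those started before time $t$ is at most an independent Poisson variable of mean $bt$. One of them exceeds size $L$ with probability at most $btBL^{-\nu}$.

The net displacement of an excursion, replaced by $0$ if $S>L$, is a symmetric random variable because both kernels are even. Its second moment is at most $\E[S^2;S\le L]\le CBL^{2-\nu}$. By Kolmogorov's inequality, the partial sums leave $[-L,L]$ with probability at most $CbtBL^{-\nu}$. This proves the first claim.

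The first bound in \eqref{occ} follows from \eqref{hyp}, as $\theta+\delta<\nu$. To get the second one, integrate over the starting time of the excursion in progress at time $t$. The result is at most $b\,\E(S\wedge\ell)^{\theta+\delta}$.
\end{myproof}

\begin{myproof}{Lemma \ref{L5}}
Fix $L=2^{-i}\ell\ge2$ with $i\in\mathbb N_0$, and put $\tau=L^\theta$. We estimate the contribution of the event that at time $\sigma$ an excursion is in progress with running size in $(L/2,L]$.

Let $\mathcal F_t$ be the history up to time $t$, and let $\mathcal E_t=\{\sigma>t,\ |Z_t|=1\}$. On $\mathcal E_t$ write $Z_t=\{x\}$ and define
\[
f_v=m+\sum_{y\in Y_v}a(|y-x|+2L),\qquad G=1\wedge\int_t^{t+2\tau}f_v\,dv,\qquad\bar G_t=\E[G\,|\,\mathcal F_t].
\]

\emph{Step 1.} By Lemma \ref{L4}, with probability at least $1/2$ and independently of $Y$, the process $Z$ stays within $2L$ of $x$ during $[t,t+2\tau]$. It is never empty, so the rate of $\sigma$ is then at least $f_v$. Hence $\PP(\sigma\le t+2\tau\,|\,\mathcal F_t)\ge\bar G_t/4$ on $\mathcal E_t$, and
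\begin{equation}\label{Gint}
\E\int_0^\infty\one_{\mathcal E_t}\bar G_t\,dt\le4\int_0^\infty\PP(t<\sigma\le t+2\tau)\,dt\le8\tau .
\end{equation}

\emph{Step 2.} Let $\mathcal N$ be the event that $Y$ has a point within $2L$ of $x$ at some time in $[t,t+\tau]$. We claim that
\begin{equation}\label{near}
\PP(\mathcal N\,|\,\mathcal F_t)\le CL^{s-1}\bar G_t .
\end{equation}
At the first such time $t_1$, mark such a point. When the marked individual is killed, pass the mark to its killer. Let $\Xi$ be the sum of the lengths of these jumps, each truncated at $L$. An intrinsic death of the marked individual counts as a jump of length $L$.

While $\Xi<L$, the position $y$ of the mark is within $3L$ of $x$. Then $f_v\ge(6L)^{-s}$, and the compensator of $\Xi$ grows at rate
\[
mL+\sum_{y'\in Y_v\setminus y}a(|y'-y|)\,\bigl(|y'-y|\wedge L\bigr)\le CL^sf_v .
\]
Here each term with $|y'-x|\le6L$ is at most $1$, and for the other terms $|y'-y|\ge c(|y'-x|+2L)$.

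Stop at time $t_1+L$, or earlier if $\int_{t_1}f_v\,dv$ reaches $c_1L^{1-s}$. For small $c_1\le6^{-s}$, Markov's inequality shows that $\Xi<L$ at this moment with probability at least $1/2$. On that event the integral has reached $c_1L^{1-s}$, since $f_v\ge(6L)^{-s}$. As $L\le\tau$, this gives $G\ge c_1L^{1-s}$, and \eqref{near} follows.

\emph{Step 3.} Suppose that an excursion starts from $x$ at time $t$. Independently of $Y$, it exceeds size $L/2$ with probability at most $CBL^{-\nu}$. While its running size is at most $L$, its age is at most $\tau$ and it has at most $L^\delta$ members, all within $L$ of $x$. Outside $\mathcal N$, the rate of $\sigma$ during this period is at most $CL^\delta f_v$. Given the excursion and $Y$, the probability that $\sigma$ falls in this period is therefore at most $\one_{\mathcal N}+CL^\delta G$.

Excursions start at rate $b$. By \eqref{near} and \eqref{Gint}, the contribution of the scale $L$ is at most
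\[
L^\delta\cdot CBbL^{-\nu}\cdot L^{s-1+\delta}\cdot\tau=CBb\,L^{2s-1+4\delta-\nu}.
\]
By \eqref{exps}, the sum over $L$ is at most $CBb\le\eps$.
\end{myproof}

\begin{myproof}{Lemma \ref{L6}}
We choose a small $\eps_0\le1/40$, then a large $M_0$, then $B\ge M_0^\nu$, and finally $b$ so small that $\eps\le\eps_0$. The bound in \eqref{hyp} is trivial for $M\le M_0$.

Let $M>M_0$, and assume the bound up to $M/2$. We shall prove that $\PP(S>M)\le C_2M^{-\nu}$ with $C_2$ independent of $B$ and $b$. Taking $B\ge C_2$ then closes the induction. Put
\[
\ell=M^{1-2\delta}\le M/2,\qquad N=M^\delta,\qquad T=M^\theta .
\]
We first establish three facts about an arbitrary population of $k\le N$ individuals with $m=0$.

\emph{(A) With probability at least $1-8\eps_0$, we have $\zeta^*>T$ and $J_T\le4k$, and up to time $T$ all individuals lie within $8N\ell$ of the initial configuration.}

Apply Lemma \ref{L4}, with $L=\ell$ and $t=T$, to the free processes of the first $4k$ families. By \eqref{exps}, the total exceptional probability is at most $4\eps NT\ell^{-\nu}\le4\eps$. By \eqref{fam}, there are more than $4k$ families up to time $\zeta^*$ with probability at most $4\eps$. Otherwise, a line of descent passes through at most $4k$ families and moves by at most $2\ell$ in each.

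\emph{(B) If $k\ge M^{\delta-\delta^2}$, then with probability at least $1-9\eps_0$ there are fewer than $40k$ individuals up to time $T$.}

Fix $t\le T$ and put $\omega=\ell^{-\delta}$. For a family founded at time $t_i\le t$, let $Z^i$ be its free process started at time $t_i$, and let $\zeta_i$ be the corresponding time $\zeta$. Consider the martingale
\[
\psi_i(v)=\E\bigl[\exp\bigl(\omega|Z^i_t|\one_{\{t<\zeta_i\}}\bigr)\,\big|\,Z^i\text{ up to time }v\bigr]\ge1,\qquad t_i\le v\le t .
\]
The exponent is at most $1$, so \eqref{occ} gives $\psi_i(t_i)\le1+2\omega(1+\eps)\le e^{4\omega}$.

Let $\Pi_v=e^{-4\omega J_v}\prod\psi_i(v)$, where the product runs over the families existing at time $v$. Between hits this is a martingale, since the free processes are independent. At a hit it does not increase. Hence $\E\Pi_t\le1$, and
\[
\PP\bigl(|\gamma_t|>17k,\ J_t\le4k,\ \zeta^*>t\bigr)\le e^{-\omega k}\le\exp(-M^{\delta^2}).
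\]
While there are fewer than $40k$ individuals, births occur at rate at most $40kb\le k$. So the population grows from at most $17k$ to $40k$ within a unit of time with probability at most $e^{-k}$. Summing both bounds over integer $t\le T$ and using (A), we get (B) for large $M_0$.

\emph{(C) Fix an interval of length $2M$, and let $T_1=5N(3M)^s$. With probability at least $1/2$, within time $T_1$ the population either has a point outside this interval or is reduced to one individual.}

While there are at least two families and all individuals lie in the interval, duels occur at rate at least $2(3M)^{-s}$. By \eqref{fam}, the mean duration of this stage before $\zeta^*$ is at most $N(3M)^s$. It thus exceeds $4N(3M)^s$ with probability at most $1/4$.

If only one family remains, it is never hit. Unless $\zeta^*$ occurs, it is reduced to one individual within time $\ell^\theta\le M^s$. For large $M_0$ we have $T_1\le T$, so $\PP(\zeta^*\le T_1)\le8\eps_0\le1/4$ by (A). This proves (C).

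Now follow an excursion until it ends or its running size exceeds $M$. Until then it has at most $N$ members and age at most $T$. We can therefore apply (A)--(C) at stopping times, founding new families each time. The size $M$ can be exceeded in three ways.

\emph{The number of individuals exceeds $N$.} It must then climb through all the levels $40^j\lceil M^{\delta-\delta^2}\rceil\le N$. By (B), this has probability at most
\[
(9\eps_0)^{\delta^2\log M/\log40-2}\le M^{-2}
\]
for small $\eps_0$ and large $M_0$.

\emph{The age exceeds $T$.} By (C), this has probability at most $2^{-\lfloor T/T_1\rfloor}$. Since $T/T_1\ge cM^\delta$, this is at most $M^{-2}$ for large $M_0$.

\emph{The radius exceeds $M$.} The mean number of births up to the stopping time, the initial one included, is at most $1+b\,\E(S\wedge M)^{\theta+\delta}\le2$. Here we used \eqref{occ} with $M/2$ in place of $\ell$. So a birth at a distance greater than $\ell$ from the parent occurs with probability at most $C\ell^{-\alpha}\le CM^{-\nu}$, by \eqref{exps}.

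Suppose there is no such birth. Restart whenever the radius has grown by more than $8N\ell$ since the previous start. Each such step adds at most $9N\ell$ to the radius, so at least $M^\delta/9-2$ steps must be completed. By (A), each has conditional probability at most $8\eps_0$. The total is again at most $M^{-2}$ for large $M_0$.

Adding the three estimates gives $\PP(S>M)\le C_2M^{-\nu}$.
\end{myproof}

\subsection{Concluding remarks}\label{Concl}

The evolution constructed in \cite{FKKK} was extended to all times by Kondratiev and Kozitsky \cite{KK}; see also Kozitsky and R\"ockner \cite{KR}. These works control the population from above. Fournier and M\'el\'eard \cite{FM} found a Poisson stationary state in the case of detailed balance, where $m=0$ and $a^+$ is proportional to $a^-$.

Survival is known for several related models. Etheridge \cite{Eth} proved it for a diffusion version in which dispersal dominates competition. Birkner and Depperschmidt \cite{BD} treated a discrete-time lattice version with weak, nearly on-site competition. The closest result to Theorem \ref{T1} is that of Maillard and Penington \cite{MP}. They prove survival on $\mathbb Z^d$ for finite-range motion and for sufficiently weak, exponentially decaying competition. Theorems \ref{T1} and \ref{T2} need a heavy dispersal tail instead, and allow any strength of competition and any decay compatible with \eqref{A}. For $a^-\equiv0$, heavy dispersal tails were used in \cite{KKPZ} to obtain invariant measures of the critical contact model in low dimensions.

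Some of the tools have earlier sources. The balance between creation and removal of discrepancies in Proposition \ref{P1} appears in \cite{BMN} for a model with uniform births. Transience of a random walk was used by Griffeath \cite{Gri} to prove survival of the contact process. Soft traps and their capacities are classical, see \cite{Szn}, as are the Caccioppoli inequality and the Krylov--Bogoliubov averaging. We know of no earlier use of the trapping time as a Lyapunov function for a system with competition, and of no earlier extinction theorem for \eqref{L} with $m=0$.

We do not prove that the stationary state of Theorem \ref{T2} is unique, attracting or sub-Poissonian. Nor do we settle persistence at every competition strength when the dispersal tail is lighter than \eqref{tail} and either $d\ge2$ or the competition has short range. Theorem \ref{T3} shows that, on the line, such a result must use more about the tail of $a^-$ than its integrability.

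\end{document}
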